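\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\MSO}{\mathit{MSO}}
\newcommand{\BSO}{\mathit{BSO}}
\newcommand{\MSpin}{\mathit{MSpin}}
\newcommand{\BSpin}{\mathit{BSpin}}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\Pow}{\mathcal{P}^1}
\newcommand{\wt}{\widetilde}
\newcommand{\co}{\colon}
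\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Thom's realization problem in dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R95, 57R42, 55S10}

\begin{abstract}
In a closed oriented manifold, every integral homology class of positive
codimension and of dimension at most six is represented by a submanifold.
We determine, in every codimension, which seven-dimensional classes are
represented by embeddings and which by immersions. We then construct a
seven-dimensional class in a ten-manifold that is represented by a map from
a closed oriented manifold but by no immersion. Both dimensions are the
least possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a closed oriented smooth manifold. A class $z\in H_n(X;\Z)$ is
\emph{representable} if $z=f_*[M]$ for some map $f\co M\to X$ from a closed
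oriented smooth $n$-manifold, not necessarily connected. It is
\emph{immersed} if $f$ can be taken to be an immersion, and \emph{embedded}
if $f$ can be taken to be an embedding. The problem of recognizing such
classes goes back to Steenrod and Thom.

Thom showed that every class of positive codimension and of dimension at
most $5$ is embedded, and he announced the same result in dimension
$6$~\cite{Thom}. A proof in dimension $6$ was given recently by Crowley,
Grant and Upmeier~\cite[Theorem~1.1]{CGU}. In dimension $7$ the statement is
false. Thom found a $7$-dimensional class that is not representable, and
Bohr, Hanke and Kotschick showed that a generator of $H_7(Sp(2);\Z)$ is
representable but not embedded~\cite{BHK}. Crowley and Grant, answering a
question of Z.~Liu, showed that this generator is immersed. They also
constructed representable classes, in high dimensions, that are not
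immersed~\cite{CG}. Mod $2$ classes that are not immersed had been found
earlier by Grant and Sz\H{u}cs~\cite{GS}.

In this paper we solve the problem in dimension $7$. Theorem~\ref{thm:criterion}
gives necessary and sufficient conditions, in terms of cup products and
Steenrod operations, for a $7$-dimensional class to be immersed or
embedded. We state the conditions and check that they are necessary in
Section~\ref{sec:criterion}, and we prove that they are sufficient in
Section~\ref{sec:suffices}. In Section~\ref{sec:examples} we show that the
condition for immersions can fail. This locates the first dimension in which
immersions represent fewer classes than maps do:

\begin{theorem}\label{thm:least}
There is a closed oriented $10$-manifold $X$ and a class in $H_7(X;\Z)$ that
is representable but not immersed. Every representable class that is not
immersed has dimension at least $7$ and lies in a manifold of dimension at
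least $10$. If the ambient manifold is required to be simply connected, the
least dimensions are $8$ and $11$, and these are also attained.
\end{theorem}

The closest earlier work is~\cite{CGU}. Theorem~1.2 there determines which
classes of degree $k$ on a complex of dimension at most $k+6$ are pulled back
from the Thom class of $\MSO(k)$. The operation that we call $\Theta$, and
the part of our approximation to $\MSO(k)$ that lies below degree $k+7$, come
from that paper and from~\cite{Thom}. Their result applies to a
$(k+7)$-manifold with a ball removed, so for embeddings the new work concerns
the top cell. The obstruction there is not detected by homology alone, and we
control it with a class in real $K$-theory.

The main point of~\cite{CGU} is that, although $\Theta$ is a nontrivial
obstruction on complexes, it never obstructs a $6$-dimensional class in a
closed oriented manifold. Theorem~\ref{thm:least} shows that this vanishing
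fails in the very next dimension.

\section{The criterion}\label{sec:criterion}

\subsection{Conventions}
In Sections~\ref{sec:criterion} and~\ref{sec:suffices}, $X$ is a closed
connected oriented smooth manifold of dimension $d=k+7$, where $k\geq 1$. We
fix $z\in H_7(X;\Z)$ and write $\alpha\in H^k(X;\Z)$ for its Poincar\'e
dual. We write $\Pow$ for the first Steenrod power at the prime $3$ and
$\rho_3$ for reduction mod $3$. Other reductions are usually left implicit.
The letter $\eta$ denotes a suspension of the Hopf map.

Let $u\in\wt H^k(\MSO(k);\Z)$ be the Thom class. The class $z$ is embedded
if and only if $\alpha$ is the pullback of $u$ under a map
$X\to\MSO(k)$~\cite{Thom}. It is immersed if and only if $\alpha$ is the
pullback of $u$ under a stable map~\cite{Wells}. Since $\MSO(k)$ is a
$K(\Z,k)$ for $k=1,2$, classes of codimension $1$ or $2$ are always embedded.

\subsection{The statement}

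\begin{definition}
For $k\in\{3,4\}$, define $\Theta(\alpha)\in H^{k+6}(X;\F_2)$ by
\[
\Theta(\alpha)=
\begin{cases}
\Sq^4\Sq^2\alpha&\text{if $k=3$,}\\
\Sq^4\Sq^2\alpha+\alpha\Sq^2\alpha&\text{if $k=4$.}
\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:criterion}
The class $z$ is representable if and only if $\Pow\alpha$ is the reduction
of an integral class. Suppose that $z$ is representable.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:generic} If $k\notin\{3,4\}$, then $z$ is embedded.
\item\label{item:immersed} If $k\in\{3,4\}$, then $z$ is immersed if and
only if
\begin{equation}\label{eq:theta}
\Theta(\alpha)\in\Sq^2\bigl(H^{k+4}(X;\Z)\bigr).
\end{equation}
\item\label{item:four} If $k=4$, then $z$ is embedded if and only
if~\eqref{eq:theta} holds.
\item\label{item:three} If $k=3$, then $z$ is embedded if and only if some
$\gamma\in H^7(X;\Z)$ satisfies
\begin{equation}\label{eq:three}
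\rho_3\gamma=\Pow\alpha,\qquad \Sq^2\gamma=\Theta(\alpha),\qquad
\alpha\gamma=0\in H^{10}(X;\Z).
\end{equation}
\end{enumerate}
\end{theorem}

The first sentence of the theorem is classical~\cite{Thom,CF}. We include
it because it follows from the same proof.

\subsection{Steenrod squares on the Thom class}
We have $\Sq^iu=w_iu$, $\Pow u=\rho_3(p_1u)$, and $p_1\equiv w_2^2\pmod 2$.
The Wu formulas give
\[
\Sq^1w_2=w_3,\quad \Sq^1w_3=0,\quad \Sq^1w_4=w_5,\quad \Sq^2w_3=w_2w_3+w_5.
\]
By the Cartan formula,
\begin{equation}\label{eq:squares}
\begin{aligned}
\Sq^4\Sq^2u&=(w_2^3+w_3^2+w_2w_4)u,\\
\Sq^5\Sq^2u&=(w_2^2w_3+w_3w_4+w_2w_5)u,\\
\Sq^2(p_1u)&=(w_2^3+w_3^2)u,\\
\Sq^3(p_1u)&=w_2^2w_3u,\\
\Sq^1(w_2w_3u)&=w_3^2u,\\
\Sq^2(w_2w_3u)&=(w_2^2w_3+w_2w_5)u.
\end{aligned}
\end{equation}
Here $w_i=0$ for $i>k$.

Suppose that $f\co M\to X$ represents $z$, and let $\nu=f^*TX-TM$. The Gysin
map $f_!$ is a Thom isomorphism followed by a stable collapse map, and
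$f_!1=\alpha$. So the same formulas hold in $X$ if we replace $u$ by $\alpha$
and each class $cu$ by $f_!(c(\nu))$.

\subsection{The conditions are necessary}

\begin{proposition}\label{prop:necessary}
All of the ``only if'' statements in Theorem~\ref{thm:criterion} hold.
Moreover, Condition~\eqref{eq:theta} holds for an immersed class of
codimension $3$ and of any dimension.
\end{proposition}

\begin{proof}
Let $f\co M\to X$ represent $z$, and put $\gamma=f_!(p_1(\nu))$. Then
$\rho_3\gamma=\Pow\alpha$.

Suppose that $f$ is an immersion and $k=3$. Then $w_4(\nu)=0$,
so~\eqref{eq:squares} gives $\Sq^2\gamma=\Theta(\alpha)$, whatever the
dimension of $M$. If $f$ is an embedding then
$\alpha\gamma=\pm f_!(e(\nu)p_1(\nu))$. The Euler class of a bundle of rank
$3$ is torsion and $H^{10}(X;\Z)=\Z$, so $\alpha\gamma=0$.

Now suppose that $f$ is an immersion and $k=4$. As in~\cite{CG}, we use its
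double points. We may assume that $f$ is self-transverse. It then has no
triple points, and
\[
\wt D=\{(p,q)\in M\times M\mid p\neq q,\ f(p)=f(q)\}
\]
is a closed $3$-manifold. Let $\pi\co\wt D\to D$ be the quotient by the swap,
let $g\co D\to X$ be the induced embedding, and let $j(p,q)=p$. The double
point formula~\cite{Herbert} says that $f^*\alpha=w_4(\nu)+j_!1$ mod $2$.
Hence
\[
\alpha\Sq^2\alpha=f_!\bigl(f^*\alpha\cdot w_2(\nu)\bigr)
=f_!\bigl(w_2(\nu)w_4(\nu)\bigr)+g_!\pi_!\bigl(w_2(j^*\nu)\bigr),
\]
and by~\eqref{eq:squares},
\begin{equation}\label{eq:double}
\Theta(\alpha)=\Sq^2\gamma+g_!\pi_!\bigl(w_2(j^*\nu)\bigr).
\end{equation}

The normal bundle $\nu_D$ of $D$ is the direct image $\pi_*j^*\nu$, whose
fiber at $\{p,q\}$ is $\nu_p\oplus\nu_q$. It is oriented because $\nu$ has
even rank, so $D$ and $\wt D$ are oriented. In particular
$H^3(\wt D;\Z)$ is torsion-free, and $w_2(j^*\nu)$ has an integral lift.
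Oriented bundles of rank $4$ over a $3$-complex are classified by $w_2$, so
$j^*\nu\cong L\oplus\C$ for a complex line bundle $L$. The determinant of
$\pi_*L$ is the tensor product of the norm of $L$ with the determinant of
$\pi_*\C$. Therefore
\[
c_1(\pi_*L\oplus\pi_*\C)=\pi_!c_1(L)+2c_1(\pi_*\C),
\]
and $w_2(\nu_D)=\pi_!w_2(j^*\nu)$. The last term of~\eqref{eq:double} is
thus $\Sq^2(g_!1)$. Since $g_!1$ is an integral class,~\eqref{eq:theta}
holds.
\end{proof}

\subsection{An example}

\begin{example}
Let $X=Sp(2)$. Its integral cohomology is an exterior algebra on classes
$x_3$ and $x_7$, with $\Pow x_3=\pm\rho_3x_7$. Take $\alpha=x_3$. Since
$H^9(X;\F_2)=0$, part~\ref{item:immersed} shows that $z$ is immersed. Any
$\gamma$ with $\rho_3\gamma=\Pow\alpha$ is a nonzero multiple of $x_7$, so
$\alpha\gamma\neq0$, and part~\ref{item:three} shows that $z$ is not
embedded. This recovers the statements about $Sp(2)$ from~\cite{BHK}
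and~\cite{CG}.
\end{example}

\section{Why the criterion suffices}\label{sec:suffices}

Throughout this section, $k\geq3$ and $T=\MSO(k)$. Let $X_0$ be the
complement of an open ball in $X$. It has the homotopy type of a
$(d-1)$-complex. For a map $F\co X_0\to T$, write
\[
o(F)\in\pi_{d-1}(T)
\]
for the restriction of $F$ to the boundary. If $F^*u=\alpha|_{X_0}$ and
$o(F)=0$, then $F$ extends over $X$ and $z$ is embedded. If $o(F)$ is only
stably trivial, then $F$ extends stably and $z$ is immersed.

In Subsection~\ref{subsec:approx} we compare $T$ with a space built from
Eilenberg--MacLane spaces. When $k$ is $3$ or $4$ this leaves one ambiguity
of order two in $o(F)$. We identify it in Subsection~\ref{subsec:cp2} and
remove it in Subsection~\ref{subsec:top}. The case $k=5$ needs an identity
for spin manifolds, which we prove in Subsection~\ref{subsec:twelve}.

\subsection{An approximation to the Thom space}\label{subsec:approx}
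Let $P'$ be the homotopy pullback of
\[
K(\Z,k)\xrightarrow{\ \Pow\ }K(\Z/3,k+4)\xleftarrow{\ \rho_3\ }K(\Z,k+4).
\]
Put $P=P'$ if $k=3$, and $P=P'\times K(\Z/2,k+5)$ if $k\geq4$. Denote the
fundamental classes by
\[
\iota\in H^k(P;\Z),\qquad \mu\in H^{k+4}(P;\Z),\qquad \xi\in H^{k+5}(P;\F_2),
\]
omitting $\xi$ when $k=3$. Choose a map $\varphi\co T\to P$ that pulls these
back to $u$, $p_1u$ and $w_2w_3u$. Using a mapping cylinder, we regard
$\varphi$ as an inclusion. For $k\in\{3,4\}$ let
\[
\kappa=\Theta(\iota)+\Sq^2\mu\in H^{d-1}(P;\F_2),
\]
and for $k\in\{3,4,5\}$ define $\lambda\in H^d(P;\F_2)$ by
\[
\lambda=
\begin{cases}
\Sq^3\mu+\iota\mu&\text{if $k=3$,}\\
\Sq^3\mu+\Sq^2\xi&\text{if $k=4$,}\\
\Sq^3\mu+\Sq^2\xi+\iota\Sq^2\iota&\text{if $k=5$.}
\end{cases}
\]

\begin{lemma}\label{lem:kernel}
With coefficients in $\F_p$ or $\Q$, the map $\varphi^*$ is surjective in
degrees at most $d$. In these degrees its kernel has the following basis.
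\begin{center}
\begin{tabular}{lcccc}
\toprule
&$k=3$&$k=4$&$k=5$&$k\geq6$\\
\midrule
$\F_2$&$\kappa,\ \Sq^1\kappa,\ \lambda$&$\kappa,\ \Sq^1\kappa,\ \lambda$&$\lambda$&$\emptyset$\\
$\F_p$ with $p$ odd, or $\Q$&$\iota\mu$&$\emptyset$&$\emptyset$&$\emptyset$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
We work in positive degrees at most $d$, and use the calculations of Serre
and Cartan for Eilenberg--MacLane spaces. Away from the prime $3$, the space
$P'$ has the cohomology of $K(\Z,k)\times K(\Z,k+4)$.

First take coefficients in $\Q$, or in $\F_p$ with $p$ odd. A basis for the
cohomology of $P$ consists of $\iota$ and $\mu$, together with $\iota^2$ if
$k\in\{4,6\}$ and $\iota\mu$ if $k=3$. For $p=3$ this follows from the Serre
spectral sequence of $P'\to K(\Z,k)$. The fiber is $K(\Z,k+4)$, and its
fundamental class transgresses to $\pm\beta\Pow\iota$. When $k=3$, the
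product of that fundamental class with $\iota$ kills $\iota\,\beta\Pow\iota$.
The classes that remain are the ones listed, since $\Pow\iota=\rho_3\mu$. A
basis for the cohomology of $T$ consists of $u$ and $p_1u$, together with
$u^2=eu$ if $k\in\{4,6\}$. This gives the second row.

With coefficients in $\F_2$, a basis for the cohomology of $P$ consists of
\[
\iota,\quad \Sq^i\iota\ \ (2\leq i\leq\min(k,7)),\quad \Sq^4\Sq^2\iota,\quad
\Sq^5\Sq^2\iota,\quad \mu,\quad \Sq^2\mu,\quad \Sq^3\mu,
\]
the classes $\xi$, $\Sq^1\xi$, $\Sq^2\xi$ if $k\geq4$, and the products
\[
\iota\Sq^2\iota,\ \iota^3,\ \iota\mu\ \ (k=3),\qquad
\iota\Sq^2\iota,\ \iota\Sq^3\iota\ \ (k=4),\qquad
\iota\Sq^2\iota\ \ (k=5).
\]
A basis for the cohomology of $T$ consists of $u$ times
\begin{gather*}
1;\quad w_2;\quad w_3;\quad w_2^2,\ w_4;\quad w_2w_3,\ w_5;\\
w_2^3,\ w_3^2,\ w_2w_4,\ w_6;\quad w_2^2w_3,\ w_3w_4,\ w_2w_5,\ w_7,
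\end{gather*}
where we omit the monomials that involve some $w_i$ with $i>k$. The map
$\varphi^*$ is given in these bases by~\eqref{eq:squares} and the relation
$u^2=w_ku$. Reading it off one degree at a time gives the first row.
\end{proof}

By Lemma~\ref{lem:kernel}, the relative cohomology of $(P,T)$ with these
coefficients is the kernel of $\varphi^*$ in degrees at most $d$. We may
therefore regard the classes in the table as relative classes.

\begin{lemma}\label{lem:relative}
The pair $(P,T)$ is $(d-2)$-connected. Its next two integral homology groups
are as follows.
\begin{enumerate}
\item If $k\in\{3,4\}$ then $H_{d-1}(P,T)=\Z/2$, detected by $\kappa$.
Otherwise $H_{d-1}(P,T)=0$.
\item If $k=3$ then $H_d(P,T)=\Z$, detected by the rational class $\iota\mu$.
If $k\in\{4,5\}$ then $H_d(P,T)=\Z/2$, detected by $\lambda$. Otherwise
$H_d(P,T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
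Both spaces are simply connected and of finite type. So everything follows
from Lemma~\ref{lem:kernel}, the universal coefficient theorem and the
Hurewicz theorem, except that the groups listed as $\Z/2$ could be larger
cyclic $2$-groups. They are not, because $\Sq^1\kappa\neq0$, and for
$k\in\{4,5\}$ the class $\Sq^1\lambda$ contains the nonzero term $\Sq^3\xi$.
\end{proof}

\subsection{The complex projective plane}\label{subsec:cp2}
In this subsection and the next, $k\in\{3,4\}$. The standard embedding
$\CP^2\subset S^7\subset S^{k+4}$ determines a class $\zeta\in\pi_{k+4}(T)$,
on which $p_1u$ takes the value $\pm3$. Put
\[
\theta=\zeta\circ\eta\in\pi_{d-2}(T).
\]
Note that $2\theta=0$.

\begin{lemma}\label{lem:ko}
The class $\theta\eta\in\pi_{d-1}(T)$ has nonzero image in
$\wt\Omega^{\mathrm{Spin}}_{d-1}(T)$.
\end{lemma}

\begin{proof}
The map $\Sigma\MSO(3)\to\MSO(4)$ takes $\Sigma\zeta$ to $\zeta$, so we may
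assume that $k=4$. Let $V$ be the universal bundle over $\BSO(4)$. For each
nonzero $v\in V$, the map
\[
\R\oplus\Lambda^2_+V\to V,\qquad (a,\omega)\mapsto av+\omega(v),
\]
is an isomorphism, since the self-dual forms act as the imaginary
quaternions. The difference construction therefore gives a class
$\delta\in\wt{\KO}(T)$.

Let $\pm x_1,\pm x_2$ be the formal roots of $V\otimes\C$, so that $e=x_1x_2$
and $p_1=x_1^2+x_2^2$. The restriction of $\ch(\delta\otimes\C)$ to the zero
section is
\[
2+2\cosh(x_1+x_2)-2\cosh x_1-2\cosh x_2
=e\Bigl(2+\frac{p_1}{3}+\frac{e}{2}+\cdots\Bigr).
\]
Multiplication by $e$ is injective on $H^*(\BSO(4);\Q)$, so
\[
\ch(\delta\otimes\C)=\Bigl(2+\frac{p_1}{3}+\frac{e}{2}+\cdots\Bigr)u.
\]
The normal bundle of $\CP^2\subset S^8$ has $e=0$ and Pontryagin number
$-3$. Hence $\zeta^*\delta$ has Chern character $\pm1$, and it generates
$\wt{\KO}(S^8)=\pi_8\KO$.

The class $\delta$ and the Atiyah--Bott--Shapiro orientation~\cite{ABS} give
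a map $\MSpin\wedge T\to\KO\wedge\KO\to\KO$. It takes the class of
$\theta\eta=\zeta\eta^2$ to $\eta^2$ times a generator of $\pi_8\KO$, which
is nonzero.
\end{proof}

\begin{lemma}\label{lem:hurewicz}
If $\omega\in\pi_d(P,T)$ maps to zero in $H_d(P,T)$, then
$\partial\omega\in\{0,\theta\eta\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:relative}, the group $\pi_{d-1}(P,T)$ has order $2$. Let
$g$ be its generator. The class $\theta$ is nonzero by Lemma~\ref{lem:ko}.
It maps to zero in $\pi_{d-2}(P)$, because this group is trivial if $k=3$ and
is detected by the cohomology class $\xi$ if $k=4$. Hence
$\partial g=\theta$.

The pair $(P,T)$ is $(d-2)$-connected and $T$ is $2$-connected, so
$\pi_i(P,T)\to\pi_i(P/T)$ is an isomorphism for
$i\leq d$~\cite[Proposition~4.28]{Hatcher}. By Whitehead's exact
sequence~\cite{Whitehead} for the $(d-2)$-connected space $P/T$, the kernel
of the Hurewicz map in degree $d$ consists of the composites of elements of
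$\pi_{d-1}$ with $\eta$. So $\omega$ is either zero or the composite of $g$
with the cone on $\eta$, whose boundary is $\theta\eta$.
\end{proof}

\subsection{The top cell}\label{subsec:top}

\begin{proposition}\label{prop:top}
Let $F\co X_0\to T$ satisfy $F^*u=\alpha|_{X_0}$. If
$o(F)\in\{0,\theta\eta\}$, then $z$ is embedded. If $o(F)$ is stably equal to
$0$ or to $\theta\eta$, then $z$ is immersed.
\end{proposition}

\begin{proof}
If $X$ is spin, then $(X_0,F)$ is a spin null-bordism of $o(F)$. By
Lemma~\ref{lem:ko}, the class $o(F)$ is not stably equal to $\theta\eta$, and
both statements follow.

Suppose that $X$ is not spin. It is enough to construct $F'\co X_0\to T$ with
$(F')^*u=F^*u$ and $o(F')=o(F)+\theta\eta$. By Wu's formula there is a class
$y\in H^{d-2}(X;\F_2)$ with $\Sq^2y\neq0$. Let $A=S^{d-2}\cup_2e^{d-1}$. The
map $A\to K(\Z/2,d-2)$ is $(d-1)$-connected, so $y|_{X_0}$ is pulled back
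along some map $a\co X_0\to A$. This map does not extend over $X$, since
$\Sq^2y\neq0$ and $H^d(A;\F_2)=0$. Its restriction to $\partial X_0$ is
therefore the nonzero element of $\pi_{d-1}(A)=\Z/2$, namely $\eta$ on the
bottom cell.

The pair $(T\times A,T\vee A)$ is $d$-connected, because $k+d-2\geq d+1$. So
$(F,a)$ deforms into $T\vee A$, and
$\pi_{d-1}(T\vee A)=\pi_{d-1}(T)\oplus\pi_{d-1}(A)$. Since $2\theta=0$, the
class $\theta$ extends to a map $\bar\theta\co A\to T$. The composite
\[
F'\co X_0\longrightarrow T\vee A\xrightarrow{\ (\mathrm{id},\bar\theta)\ }T
\]
has the required properties.
\end{proof}

\subsection{An identity for spin twelve-manifolds}\label{subsec:twelve}
The next proof rests on the fact that the product $x\Sq^2x$ is the value of a
stable secondary operation. This idea goes back to Mahowald and
Peterson~\cite{MP}.

\begin{lemma}\label{lem:twelve}
If $X$ is a closed spin $12$-manifold and $\alpha\in H^5(X;\Z)$, then
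$\alpha\Sq^2\alpha=0$.
\end{lemma}

\begin{proof}
All cohomology in this proof has coefficients in $\F_2$. Let $K=K(\Z,5)$,
with fundamental class $\iota$, and consider the cofiber sequence of spectra
\[
G\longrightarrow\Sigma^\infty K\xrightarrow{\ \iota\ }\Sigma^5H\Z.
\]
We have $\MSpin_{12}(\Sigma^5H\Z)=H_7(\BSpin;\Z)=0$. So the reduced bordism
class of $(X,\alpha)$ lifts to $\MSpin_{12}(G)$. Classes in the image of
$\Sq^2$ evaluate to zero on spin bordism, because $\Sq^1$ and $\Sq^2$ kill
the Thom class of $\MSpin$. It therefore suffices to show that the
restriction of $\iota\Sq^2\iota$ to $G$ is in the image of $\Sq^2$.

Since $\Sq^6\iota=0$, there is a class $g\in H^{10}(G)$ whose coboundary is
$\Sq^6\in H^{11}(\Sigma^5H\Z)$. The operation $\Sq^2\Sq^6=\Sq^7\Sq^1$
vanishes on integral classes, so $\Sq^2g$ is restricted from $H^{12}(K)$.
That group is spanned by $\iota\Sq^2\iota$ and $\Sq^5\Sq^2\iota$, and the
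second class restricts to zero on $G$. Hence we need only show that
$\Sq^2g\neq0$.

Let $B$ be the cofiber of the Hopf construction
$\Sigma(K\wedge K)\to\Sigma K$. The map $\Sigma K\to K(\Z,6)$ extends to a
map $B\to K(\Z,6)$ whose homotopy fiber is the join $K*K*K$~\cite{Ganea}.
This fiber is $16$-connected, so the fundamental class $b\in H^6(B)$
satisfies $\Sq^6b=b^2\neq0$. The factorization
\[
\Sigma^\infty K\longrightarrow\Sigma^{-1}\Sigma^\infty B\longrightarrow\Sigma^5H\Z
\]
induces a map of fibers $\Sigma^\infty(K\wedge K)\to G$. It pulls $g$ back to
a class with coboundary $\Sq^6b\neq0$. That class must be
$\iota\otimes\iota$, the only nonzero element of $H^{10}(K\wedge K)$.
Finally,
\[
\Sq^2(\iota\otimes\iota)=\Sq^2\iota\otimes\iota+\iota\otimes\Sq^2\iota\neq0.
\qedhere
\]
\end{proof}

\subsection{Assembling the proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Proposition~\ref{prop:necessary}, only the ``if'' statements and
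part~\ref{item:generic} remain, and we may assume $k\geq3$. Suppose that
$\gamma\in H^{k+4}(X;\Z)$ satisfies $\rho_3\gamma=\Pow\alpha$. If $k\geq 4$,
choose also a class $y\in H^{k+5}(X;\F_2)$. There is then a map
$\psi\co X\to P$ that pulls $\iota$, $\mu$ and $\xi$ back to $\alpha$,
$\gamma$ and $y$. Since $X$ is oriented,
$\Sq^3\gamma=\Sq^1\Sq^2\gamma=0$.

\smallskip\noindent\textbf{Codimension at least 6.}
The pair $(P,T)$ is $d$-connected by Lemma~\ref{lem:relative}. So $\psi$
deforms into $T$, and $z$ is embedded.

This also proves the first sentence of the theorem, for every $k$. If
$\Pow\alpha$ is the reduction of an integral class, then
$z\times[\mathrm{pt}]$ is embedded in $X\times S^6$, and projecting to $X$
shows that $z$ is representable.

\smallskip\noindent\textbf{Codimension 5.}
The only obstruction to deforming $\psi$ into $T$ is
\[
\psi^*\lambda=\Sq^2y+\alpha\Sq^2\alpha\in H^{12}(X;\F_2).
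\]
If $X$ is not spin, then $\Sq^2$ maps onto $H^{12}(X;\F_2)$, and we choose
$y$ to make this class vanish. If $X$ is spin, we take $y=0$ and apply
Lemma~\ref{lem:twelve}. This completes the proof of
part~\ref{item:generic}.

\smallskip\noindent\textbf{Embeddings in codimensions 3 and 4.}
Assume~\eqref{eq:theta}. We can choose $\gamma$ so that
\begin{equation}\label{eq:both}
\rho_3\gamma=\Pow\alpha\qquad\text{and}\qquad\Sq^2\gamma=\Theta(\alpha).
\end{equation}
Indeed, if $\gamma_1$ solves the first equation and $\gamma_2$ solves the
second, then $4\gamma_1+3\gamma_2$ solves both. Fix any solution $\gamma$
of~\eqref{eq:both}, and take $y=0$.

The only obstruction to deforming $\psi|_{X_0}$ into $T$ is the restriction
of $\psi^*\kappa$, which is zero. So we may assume that $\psi$ restricts to a
map $F\co X_0\to T$, and then $F^*u=\alpha|_{X_0}$. The restriction of $\psi$
to the remaining ball is a class $\omega\in\pi_d(P,T)$. With suitable
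orientations, $\partial\omega=o(F)$, and the Hurewicz image of $\omega$ is
the image of $\psi_*[X]$ in $H_d(P,T)$.

By Lemma~\ref{lem:relative}, this Hurewicz image vanishes when $k=4$, because
$\psi^*\lambda=\Sq^3\gamma=0$. When $k=3$ it vanishes if $\alpha\gamma=0$. In
either case Lemma~\ref{lem:hurewicz} and Proposition~\ref{prop:top} show that
$z$ is embedded. This proves parts~\ref{item:four} and~\ref{item:three}, and
part~\ref{item:immersed} for $k=4$.

\smallskip\noindent\textbf{Immersions in codimension 3.}
Keep the same notation, and let $m=\langle\alpha\gamma,[X]\rangle$, which
need not vanish. Consider the map $S^3\vee S^7\to T$ given by the bottom cell
and $\zeta$. Since $\pi_9(P)=0$, it extends to a map $S^3\times S^7\to P$.
The top cell gives a class $\omega_0\in\pi_{10}(P,T)$ on which $\iota\mu$
takes the value $3$, after a choice of sign. Its boundary $\partial\omega_0$
is a Whitehead product, so it is stably trivial.

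By Lemma~\ref{lem:relative}, the class $3\omega-m\omega_0$ maps to zero in
homology. By Lemma~\ref{lem:hurewicz}, it follows that $3\,o(F)$ is stably
equal to $0$ or to $\theta\eta=3\theta\eta$. Now the stable homotopy group
$\pi^s_9(T)$ has no $3$-torsion. Indeed, the reduced $3$-local homology of
$T$ through degree $9$ consists of copies of $\Z_{(3)}$ in degrees $3$ and
$7$, and the stable stems $\pi^s_6$ and $\pi^s_2$ have order $2$. Hence
$o(F)$ is itself stably equal to $0$ or $\theta\eta$, and $z$ is immersed by
Proposition~\ref{prop:top}.
\end{proof}

\section{Classes that are not immersed}\label{sec:examples}

We now construct a $10$-manifold in which Condition~\eqref{eq:theta} fails.
It will contain a hypersurface $N$ on which $\Sq^4\Sq^2\alpha$ is nonzero,
but on which $\Sq^2$ of every class from the ambient manifold vanishes. We
obtain it by gluing together the two ends of a cobordism from $N$ to itself.

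Let
\[
Y=\CP^4\,\#\,(\CP^2\times\CP^2).
\]
Let $x\in H^2(\CP^4;\Z)$ and $a,b\in H^2(\CP^2\times\CP^2;\Z)$ be the
standard generators, and put $c=x+a\in H^2(Y;\Z)$. On the first summand,
$w_2=x$ and $w_4=0$. On the second, $w_2=a+b$ and $w_4=a^2+ab+b^2$. This
gives the following characteristic numbers mod $2$.
\begin{equation}\label{eq:numbers}
\begin{array}{c|cccc}
&cw_2^3&cw_2w_4&c^2w_2^2&c^4\\
\hline
\CP^4&1&0&1&1\\
\CP^2\times\CP^2&1&0&1&0\\
Y&0&0&0&1
\end{array}
\end{equation}
Let $N=S^1\times Y$, let $s$ generate $H^1(S^1;\Z)$, and put
$\alpha_N=sc\in H^3(N;\Z)$. Then
\[
\Sq^2\alpha_N=sc^2\qquad\text{and}\qquad\Sq^4\Sq^2\alpha_N=sc^4\neq0.
\]

\begin{lemma}\label{lem:bordant}
The triples $(N,\alpha_N,w_2(N))$ and $(N,\alpha_N,0)$ define the same
element of $\Omega_9^{\mathrm{SO}}\bigl(K(\Z,3)\times K(\Z/2,2)\bigr)$.
\end{lemma}

\begin{proof}
Let $Q=K(\Z,3)_+\wedge K(\Z/2,2)$. The bordism group splits as
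\[
\Omega_9^{\mathrm{SO}}(K(\Z,3))\oplus\wt\Omega_9^{\mathrm{SO}}(Q).
\]
The difference $\Delta$ of the two elements is the component of the first
triple in the second summand.

We first show that this summand is detected by Stiefel--Whitney numbers. The
space $Q$ is simply connected, and its reduced homology groups are finite
$2$-groups. The $2$-localization of $\MSO$ is a wedge of Eilenberg--MacLane
spectra~\cite{Wall,BLP}. Hence so is $\MSO\wedge Q$, and
\[
\wt\Omega_9^{\mathrm{SO}}(Q)\cong H_9(Q;\Z)\oplus H_5(Q;\Z)\oplus H_4(Q;\F_2).
\]
For such a wedge, the kernel of the mod $2$ Hurewicz map consists of the
multiples of $2$. So we must check that $H_9(Q;\Z)$ and $H_5(Q;\Z)$ have no
elements of order $4$.

An element of order $4$ in $H_i$ would make the $\Sq^1$-cohomology nonzero in
degree $i+1$. The $\Sq^1$-cohomology of $K(\Z,3)$ is exterior on the
fundamental class. That of $K(\Z/2,2)$ is
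\[
\F_2[h^2]\otimes\Lambda(\Sq^2\Sq^1h+h\Sq^1h),
\]
where $h$ is the fundamental class. Through degree $10$, the reduced
$\Sq^1$-cohomology of $Q$ therefore lies in degrees $4$, $5$, $7$, $8$ and
$9$. It vanishes in degrees $6$ and $10$, as required.

The Stiefel--Whitney numbers of $\Delta$ are the numbers
\[
\langle w_I(N)\cdot A(\alpha_N)\cdot B(w_2(N)),[N]\rangle,
\]
where $w_I$ is a monomial in the Stiefel--Whitney classes, $A$ is a monomial
in the standard generators of $H^*(K(\Z,3);\F_2)$, and $B$ is a monomial of
positive degree in those of $H^*(K(\Z/2,2);\F_2)$. The cohomology of $Y$ is
concentrated in even degrees, so $B(w_2)$ is either zero or a positive power
of $w_2$. For the number to be nonzero, $A(\alpha_N)$ must then have odd
degree at most $7$, so it is $sc$ or $sc^2$. The only numbers that can occur
are thus $cw_2^3$, $cw_2w_4$ and $c^2w_2^2$, evaluated on $Y$. They vanish
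by~\eqref{eq:numbers}.
\end{proof}

\begin{proposition}\label{prop:ten}
There is a closed connected oriented $10$-manifold $X$ and a class
$\alpha\in H^3(X;\Z)$ such that
\[
\Sq^4\Sq^2\alpha\notin\Sq^2\bigl(H^7(X;\F_2)\bigr).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bordant}, there is an oriented cobordism $W$ from $N$ to
itself with the following data:
\begin{itemize}
\item a map $W\to K(\Z,3)$ that restricts at both ends to the same map,
classifying $\alpha_N$;
\item a class $h\in H^2(W;\F_2)$ that restricts to $w_2(N)$ at one end and to
$0$ at the other.
\end{itemize}
Discard any closed components of $W$, and glue the two ends together by the
identity. This gives a closed connected oriented manifold $X$ containing $N$,
a quotient map $q\co W\to X$, and a class $\alpha\in H^3(X;\Z)$ with
$\alpha|_N=\alpha_N$.

For any $y\in H^7(X;\F_2)$, Wu's formula on $N$ gives
\[
\langle\Sq^2y,[N]\rangle=\langle w_2(N)\cdot y|_N,[N]\rangle
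=\langle h\cdot q^*y,[\partial W]\rangle=0.
\]
On the other hand,
$\langle\Sq^4\Sq^2\alpha,[N]\rangle=\langle c^4,[Y]\rangle=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
Take $X$ and $\alpha$ as in Proposition~\ref{prop:ten}, and let $z$ be
Poincar\'e dual to $3\alpha$. Since $\Pow(3\alpha)=0$, the class $z$ is
representable by Theorem~\ref{thm:criterion}. Since
$\Theta(3\alpha)=\Theta(\alpha)$, it is not immersed.

For the lower bounds, recall that every class of positive codimension and of
dimension at most $6$ is embedded~\cite[Theorem~1.1]{CGU}. So is every class
of codimension $1$ or $2$. A class of codimension $0$ is immersed, by a
disjoint union of copies of components of the ambient manifold. Hence a class
that is not immersed has dimension at least $7$ and codimension at least $3$.

If the ambient $(k+7)$-manifold is simply connected, then its mod $2$
cohomology vanishes in degree $k+6$, and~\eqref{eq:theta} holds
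automatically. By Theorem~\ref{thm:criterion}, every representable
$7$-dimensional class is then immersed. This gives the lower bounds $8$ and
$11$.

To attain them, remove an open ball from the manifold $X$ of
Proposition~\ref{prop:ten} to get $X_0$. Perform surgery on circles in the
interior of $X_0\times[0,1]$ to obtain a simply connected oriented
$11$-manifold $V$. The trace of the surgeries is built by attaching
$2$-handles, so $\alpha$ extends over it. We obtain a class on $V$ that
restricts to $\alpha$ on $X_0\times\{0\}\subset\partial V$. Let $X'$ be the
double of $V$, and let $\alpha'\in H^3(X';\Z)$ be the pullback of this class
under the folding map. The manifold $X'$ is closed, oriented and simply
connected.

Restriction from $X$ to $X_0$ is an isomorphism on mod $2$ cohomology in
degrees at most $9$. So $\Sq^4\Sq^2\alpha'$ is not in the image of $\Sq^2$,
even after restriction to $X_0$. By Proposition~\ref{prop:necessary}, no odd
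multiple of the dual class in $H_8(X';\Z)$ is immersed. Every integral
homology class has an odd multiple that is representable~\cite[\S15]{CF}, and
such a multiple is the required example.
\end{proof}

The same manifold shows that both exceptional codimensions in
Theorem~\ref{thm:criterion} are needed.

\begin{corollary}
Representable $7$-dimensional classes that are not immersed exist in
codimension $k$ if and only if $k\in\{3,4\}$. In these two codimensions,
representable classes that are not immersed exist in dimension $n$ if and
only if $n\geq7$.
\end{corollary}

\begin{proof}
The ``only if'' statements follow from Theorems~\ref{thm:least}
and~\ref{thm:criterion}. Let $z\in H_7(X;\Z)$ be the class of codimension $3$
constructed above. The class $z\times[\mathrm{pt}]\in H_7(X\times S^1;\Z)$ is
representable and has codimension $4$. Its dual is $\pm3\alpha\times s$, and
\[
\Theta(\pm3\alpha\times s)=(\Sq^4\Sq^2\alpha)\times s.
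\]
By the K\"unneth theorem and Proposition~\ref{prop:ten}, this is not in the
image of $\Sq^2$. So $z\times[\mathrm{pt}]$ is not immersed.

For $n>7$, multiply either example by the fundamental class of $S^{n-7}$. The
product is representable. If an immersion represented it, then the preimage
of a regular value of the projection to $S^{n-7}$ would be an immersion
representing the original class, up to sign.
\end{proof}

In codimension $k\geq5$, Theorem~\ref{thm:criterion} shows that the first
such class has dimension at least $8$. We do not know its exact dimension.

\begin{question}
For each $k\geq5$, what is the least dimension of a representable class of
codimension $k$ that is not immersed?
\end{question}

\end{document}
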